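\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fill}{\operatorname{FillVol}}

\begin{document}

\title[Isoperimetric inequality in $l^N_\infty$]{Heat flow on cycles, Loewner volume, and a polynomial isoperimetric inequality in $l^N_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gromov's isoperimetric inequality in $l^N_\infty$ holds with a constant that is polynomial in the dimensions. Every $n$-cycle $Z$ with coefficients in $\mathbb Z$ or $\mathbb Z_2$ satisfies
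$$\Fill(Z)\leq const\ \frac{\sqrt{N\log(eN/n)}}{n}\ \vol(Z)^{\frac{n+1}{n}},$$
where $\vol$ is the Loewner (inscribed Riemannian) volume. The published bounds known to us are at least exponential in $n$ already for $N=2n$.

For $N=O(n)$ this determines the order of the best constant: it is $n^{-1/2}$, as in Almgren's Euclidean inequality. For $N\leq n^2/\log(en)$ it gives a dimension-free inequality. We do not obtain a polynomial bound that is uniform in $N$.

The main step is a lower bound for the volume of an almost minimal cycle. We run a heat flow on the cycle and estimate how fast it erases a fine partition. The error caused by the norm not being Euclidean, summed over all scales, is bounded by the entropy of the weights in John's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results: a polynomial isoperimetric inequality.}

Let $1\leq n<N$, and let $l^N_\infty$ be $\R^N$ with the maximum norm. A \emph{chain} is a compactly supported integral current, or integral current mod $2$ ([F], 4.1.24, 4.2.26). This includes all Lipschitz chains. The coefficient group is fixed throughout. We write $\Vert Z\Vert$ and $\M(Z)$ for the Euclidean mass measure and the Euclidean mass of $Z$.

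\begin{definition*}
For a linear subspace $L\subset \R^N$ let $g_L$ be the Euclidean structure on $L$ whose unit ball is the ellipsoid of largest volume in $L\cap[-1,1]^N$. Let $J(L)$ be the ratio of the volume of $g_L$ to the standard Euclidean volume on $L$. The \emph{Loewner volume} of a chain $Z$ with tangent planes $L_x$ is
$$\vol(Z)=\int J(L_x)\,d\Vert Z\Vert(x).$$
For a cycle $Z$, $\Fill(Z)$ is the infimum of $\vol(W)$ over all chains $W$ with $\partial W=Z$.
\end{definition*}

Denote by $\gamma(n,N)$ the smallest number such that every $n$-cycle in $l^N_\infty$ satisfies
$$\Fill(Z)\leq \gamma(n,N)\,\vol(Z)^{\frac{n+1}{n}}.$$

\begin{theorem}
There is an absolute constant $C$ such that for all $1\leq n<N$
$$\gamma(n,N)\leq C\ \frac{\sqrt{N\log(eN/n)}}{n}.$$
In particular, $\gamma(n,N)\leq C$ whenever $N\leq n^2/\log(en)$.
\end{theorem}

The proof gives $C=e^{25}$, which we have not tried to improve. If the codimension is $O(n)$, the estimate has the correct order.

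\begin{theorem}
There is an absolute constant $c_0>0$ such that for all $A>1$ and $n<N\leq An$
$$\frac{c_0}{\sqrt n}\leq\gamma(n,N)\leq \frac{C\sqrt{A\log(eA)}}{\sqrt n}.$$
\end{theorem}

\subsection{Loewner volume and Riemannian manifolds.}
A normed space carries several natural volumes, and they may differ by factors as large as $n^{n/2}$. So a question about the growth of the isoperimetric constant must name one of them. The Loewner volume is the least volume of a Riemannian metric that dominates the norm. It is the volume that corresponds to filling by Riemannian pseudomanifolds ([G], Section 2; [I]). It is not increased by $1$-Lipschitz maps, so Theorem 1.1 has the following consequence.

\begin{corollary}
Let $f_1,\ldots,f_N$ be $1$-Lipschitz functions on a closed Riemannian manifold $M^n$, $N>n$, and let $f=(f_1,\ldots,f_N)$. Then the cycle $f_\#[M^n]$ in $l^N_\infty$, taken mod $2$ if $M^n$ is not orientable, satisfies
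$$\Fill(f_\#[M^n])\leq C\ \frac{\sqrt{N\log(eN/n)}}{n}\ \vol(M^n)^{\frac{n+1}{n}}.$$
\end{corollary}

\subsection{The constant in Gromov's filling inequality.}
Federer and Fleming [FF] proved the isoperimetric inequality for cycles in Euclidean spaces. Almgren [A] found the best constant. It is attained by round spheres, does not depend on the codimension, and has order $n^{-1/2}$.

Gromov [G] proved that $\sup_N\gamma(n,N)<\infty$ and used this to prove his filling radius and systolic inequalities. Wenger [W] found a short proof. It gives the constant $27^nn!$ for the volume called mass$^*$, and therefore $\gamma(n,N)\leq n^{O(n)}$. For small $N$ it is better to combine Almgren's theorem with the inequalities $(n/N)^{n/2}\leq J\leq 1$. This gives
$$\gamma(n,N)\leq \frac{const}{\sqrt n}\Big(\frac Nn\Big)^{\frac{n+1}{2}},$$
which is exponential already for $N=2n$. Up to the logarithm, Theorem 1.1 replaces the exponent $\frac{n+1}{2}$ here by $\frac12$.

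Nabutovsky [N] showed that the systolic inequality holds with a constant linear in $n$, by an argument that avoids the isoperimetric inequality. This leaves the following question.

\medskip
\par\noindent
{\bf Problem 1.} {\it Is $\gamma(n,N)$ bounded by a polynomial in $n$? Is it bounded by an absolute constant?}
\medskip

Theorem 1.1 answers the first question when $N$ is polynomial in $n$, and the second when $N\leq n^2/\log(en)$. It does not answer either question for unrestricted $N$. In particular, it gives no polynomial bound for Gromov's filling volume of a general Riemannian manifold, which involves the distance functions to all of its points.

\subsection{Almost minimal cycles.}

\begin{definition*}
Let $\lambda>0$. An $n$-cycle $Z$ is \emph{$\lambda$-minimal} if for every $(n+1)$-chain $Y$
$$\vol(Z)\leq \vol(Z+\partial Y)+\lambda\vol(Y).$$
\end{definition*}

This is a weak form of a bound on the mean curvature. As in [A], we deduce the isoperimetric inequality from the fact that such cycles cannot be small.

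\begin{theorem}
Every nonzero $\lambda$-minimal $n$-cycle $Z$ in $l^N_\infty$ satisfies
$$\vol(Z)^{\frac1n}\geq \frac{e^{-25}\,n}{\lambda\sqrt{N\log(eN/n)}}.$$
\end{theorem}

This is an inequality of Michael--Simon type [MS]. The classical proof uses the monotonicity formula, which is not available for anisotropic volumes. Anisotropic Michael--Simon inequalities were recently obtained by De Philippis and Pigati [DP], by Firester and Tsiamis [FT], and by De Philippis, Gennaioli, Pigati and Rindler [DGPR]. The last paper is the closest to ours: it treats all codimensions, and it also uses entropy and Fisher information. As far as we know, these works give no polynomial dependence on the dimensions.

\subsection{Ideas of the proof of Theorem 1.4.}
John's theorem writes the metric on each tangent plane as $\sum_i c_i\,dx_i^2$, where $0\leq c_i\leq 1$ and $\sum_i c_i=n$. (Burago and Ivanov [BI] used this decomposition for volume estimates.) On a $\lambda$-minimal cycle one can choose the weights so that the vector fields $c_i\nabla x_i$ have small divergence.

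Cut the cycle into cells of size $\epsilon$, and let a random point diffuse along the cycle. Initially its position carries at most $\log(\vol(Z)\epsilon^{-n})+O(1)$ units of information about its initial cell. Suppose that at time $t$ the initial position can be guessed with mean square error $2nt$, where the $i$th coordinate is given the weight $c_i$. Then a Cram\'er--Rao inequality shows that information is lost at a rate of at least about $n/2t$. If this goes on until time $T$, then $\vol(Z)$ is at least about $T^{n/2}$.

The difficulty is that the weights are rough and may be correlated with the displacement. We integrate over arbitrarily many scales, so we cannot afford to lose any fixed factor in the bound $2nt$. Proposition 3.6 bounds the excess over $2nt$ in terms of the rate at which the heat flow smooths the weights themselves. The total loss is therefore controlled by their entropy, which is at most $n\log(N/n)$. After taking the $n$th root of the volume, it costs only the factor $\sqrt{N/n}$.

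\section{Proofs of Theorems 1.1 and 1.2}

In this section we assume Theorem 1.4. Here and below we use the standard facts about chains from [F], Chapter 4: the compactness theorem, lower semicontinuity of mass, slicing, the homotopy formula, the constancy theorem, and the Euclidean isoperimetric inequality with an unspecified constant. All of them hold for both coefficient groups.

\subsection{John's theorem and the Loewner volume.}
For $c\in[0,\infty)^N$ put $q_c(v)=\sum_i c_iv_i^2$. Let $J_c(L)$ be the ratio of the volume of $q_c|_L$ to the standard volume on $L$. We also regard $J$ and $J_c$ as homogeneous functions of simple multivectors. Put
$$\mathcal C_k=\Big\{c\in[0,1]^N:\ \sum_i c_i=k\Big\},\qquad \Vert v\Vert_*=\max_{c\in\mathcal C_{n+1}}q_c(v)^{1/2}.$$
Thus $\Vert v\Vert_*$ is the Euclidean norm of the $n+1$ largest among the numbers $|v_i|$.

\begin{lemma}
If $\dim L=k$, then $J(L)=\max_{c\in\mathcal C_k}J_c(L)$. The maximum is attained exactly on the set
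$$\mathcal C(L)=\{c\in\mathcal C_k:\ q_c|_L=g_L\}.$$
Both $J(L)$ and $g_L$ depend continuously on $L$, and $(k/N)^{k/2}\leq J(L)\leq1$.
\end{lemma}

\begin{proof}
The unit ball of $g_L$ lies in the cube, so $|dx_i|_{g_L}\leq 1$ for all $i$. Hence for $c\in\mathcal C_k$ the trace of $q_c|_L$ with respect to $g_L$ is at most $k$. By the inequality of arithmetic and geometric means, $J_c(L)\leq J(L)$, with equality exactly when $q_c|_L=g_L$.

John's theorem [J] provides $c_i\geq 0$, nonzero only when $|dx_i|_{g_L}=1$, such that $q_c|_L=g_L$. Taking the trace gives $\sum c_i=k$, and $c_i\,dx_i^2\leq g_L$ gives $c_i\leq1$. So $\mathcal C(L)$ is not empty.

The formula for $J$ shows that it is continuous. A limit of maximizers is a maximizer, so $g_L$ is continuous too. The bounds for $J$ follow by taking $c_i=k/N$, and from $c_i\leq 1$.
\end{proof}

\begin{lemma}
(1) A $1$-Lipschitz map of $l^N_\infty$ to itself does not increase $\vol$.
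\par\noindent
(2) The functional $\vol$ is subadditive, and is lower semicontinuous under flat convergence.
\par\noindent
(3) For every vector $v$ and simple $n$-vector $\xi$ we have $J(v\wedge\xi)\leq\sqrt e\,\Vert v\Vert_*J(\xi)$.
\end{lemma}

\begin{proof}
(1) A $1$-Lipschitz linear map $L\to L'$ takes the unit ball of $g_L$ to an ellipsoid in $L'\cap[-1,1]^N$. So its Jacobian with respect to $g_L$ and $g_{L'}$ is at most $1$. Now apply the area formula.

(2) The tangent planes of two chains agree almost everywhere on their common part, which gives subadditivity. Vectors with positive entries are dense in $\mathcal C_k$. By Lemma 2.1 and inner regularity of $\Vert Z\Vert$, the volume of a $k$-chain $Z$ is the supremum of the finite sums $\sum_j\int_{O_j}J_{c^j}\,d\Vert Z\Vert$, where the $O_j$ are disjoint open sets and the $c^j\in\mathcal C_k$ have positive entries. Each term is the mass of $Z$ in an open set for some Euclidean structure on $\R^N$. So it is lower semicontinuous.

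(3) If $c\in\mathcal C_{n+1}$, then $\frac{n}{n+1}c\in\mathcal C_n$. Therefore
$$J_c(v\wedge\xi)\leq q_c(v)^{1/2}J_c(\xi)\leq\Vert v\Vert_*\Big(1+\frac1n\Big)^{n/2}J(\xi).\qedhere$$
\end{proof}

\subsection{Proof of Theorem 1.1.}
Let $Z_0\neq0$ be an $n$-cycle, and let
$$0<\lambda<\lambda_0=\frac{e^{-25}\,n}{\vol(Z_0)^{1/n}\sqrt{N\log(eN/n)}}.$$
We minimize $\vol(Z_0-\partial W)+\lambda\vol(W)$ over all $(n+1)$-chains $W$. The coordinatewise retraction onto a cube containing $Z_0$ is $1$-Lipschitz. So there is a minimizing sequence supported in this cube. Along it, the masses of $W$ and $\partial W$ are bounded by Lemma 2.1. The compactness theorem and Lemma 2.2(2) give a minimizer $W$.

Put $Z=Z_0-\partial W$. Comparison with $W-Y$ shows that $Z$ is $\lambda$-minimal. Comparison with the zero chain gives
$$\vol(Z)+\lambda\vol(W)\leq\vol(Z_0).$$
Since $\lambda<\lambda_0$, Theorem 1.4 forces $Z=0$. Hence $\Fill(Z_0)\leq\vol(Z_0)/\lambda$. It remains to let $\lambda\to\lambda_0$. \qed

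\subsection{Proof of Theorem 1.2.}
The upper bound is a case of Theorem 1.1. For the lower bound, let $Z$ be the Euclidean unit sphere in a coordinate $(n+1)$-plane, and let $\omega$ be the Euclidean volume of the ball that it bounds. This plane has $J=1$, and the projection onto it is $1$-Lipschitz. By the constancy theorem $\Fill(Z)=\omega$. Also $\vol(Z)\leq\M(Z)=(n+1)\omega$. By Stirling's formula,
$$\gamma(n,N)\geq (n+1)^{-\frac{n+1}{n}}\omega^{-\frac1n}\geq \frac{c_0}{\sqrt n}.\qed$$

\section{Proof of Theorem 1.4}

Fix a nonzero $\lambda$-minimal $n$-cycle $Z$ with support $S$. Put
$$V=\vol(Z),\qquad H=\sqrt e\,\lambda,\qquad \Lambda=\log(eN/n).$$
Let $\mu=V^{-1}J(L_x)\Vert Z\Vert$. It is a probability measure on the compact set $S$. Integrals with no indicated measure are taken with respect to $\mu$. For smooth functions $u,v$ on $\R^N$, let $\Gamma(u,v)(x)$ be the $g_{L_x}$-inner product of $du|_{L_x}$ and $dv|_{L_x}$, and let $\Gamma(u)=\Gamma(u,u)$. If $c\in\mathcal C(L_x)$, then at the point $x$
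\begin{equation}\label{john}
\Gamma(x_i)\leq1,\qquad \sum_ic_i\Gamma(x_i)=n,\qquad \sum_ic_i\Gamma(x_i,u)^2=\Gamma(u).
\end{equation}
The last identity is the equality $q_c=g_{L_x}$ evaluated on the gradient of $u$.

\subsection{The structure of a $\lambda$-minimal cycle.}

\subsubsection{The first variation}
The integrand $J$ is not differentiable, since the weights in John's theorem need not be unique. Nevertheless, one choice of weights serves for all variations.

\begin{lemma}
There is a measurable map $c:S\to\mathcal C_n$ such that $c(x)\in\mathcal C(L_x)$ almost everywhere, and for every smooth $\phi:\R^N\to\R^N$
\begin{equation}\label{var}
\Big|\sum_i\int c_i\,\Gamma(x_i,\phi_i)\Big|\leq H\int\Vert\phi\Vert_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_s(x)=x+s\phi(x)$, $s>0$. By the homotopy formula and Lemma 2.2(3), $\Phi_{s\#}Z=Z+\partial Y_s$ with
$$\vol(Y_s)\leq \sqrt e\,Vs\int\Vert\phi\Vert_*+O(s^2).$$
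By Lemma 2.1,
$$\vol(\Phi_{s\#}Z)\leq V\int\max_{c\in\mathcal C_n}\det\Big(\sum_ic_i(dx_i+s\,d\phi_i)^2\Big)^{1/2},$$
where the determinant is taken on $L_x$ with respect to $g_{L_x}$. At $s=0$ the integrand equals $1$. Its right derivative there is the largest of the derivatives over the maximizing $c$, and its difference quotients are uniformly bounded. So $\lambda$-minimality gives
\begin{equation}\label{onesided}
\int\max_{c\in\mathcal C(L_x)}\sum_ic_i\Gamma(x_i,\phi_i)+H\int\Vert\phi\Vert_*\geq0.
\end{equation}

Let $\mathcal K\subset L^2(\mu;\R^N)$ be the set of measurable selections of $x\mapsto\mathcal C(L_x)$. It is convex, closed and bounded, hence weakly compact. Consider
$$\Psi(c,\phi)=\sum_i\int c_i\Gamma(x_i,\phi_i)+H\int\Vert\phi\Vert_*.$$
The maximizer in \eqref{onesided} can be chosen measurably, so $\max_{c\in\mathcal K}\Psi(c,\phi)\geq0$ for every $\phi$. The function $\Psi$ is affine and weakly continuous in $c$. It is convex and $C^1$-continuous in $\phi$. By the minimax theorem [S], there is $c\in\mathcal K$ with $\Psi(c,\phi)\geq0$ for all $\phi$. Apply this to $\phi$ and $-\phi$.
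\end{proof}

We fix these weights $c=(c_1,\ldots,c_N)$ for the rest of the paper.

\subsubsection{Fine partitions}
The constant in the next lemma does not affect the final estimate.

\begin{lemma}
There is $K<\infty$ such that for every $\epsilon\leq 1$ the set $S$ can be covered by at most $K\epsilon^{-n}$ sets of Euclidean diameter at most $\epsilon$.
\end{lemma}

\begin{proof}
Let $x\in S$. Let $Z_r$ be the restriction of $Z$ to the Euclidean ball $B(x,r)$, and let $m(r)=\M(Z_r)>0$. For almost every $r$ we have $\M(\partial Z_r)\leq m'(r)$.

If $n\geq2$, there is a chain $Y$ in the closed ball with $\partial Y=\partial Z_r$ and
$$\M(Y)\leq\min\{m(r),\ b\,m'(r)^{\frac{n}{n-1}}\},$$
where $b$ depends only on $N$. The cone from $x$ over $Y-Z_r$ has mass at most $r\,m(r)$. Therefore
$$(n/N)^{n/2}m(r)\leq\vol(Z_r)\leq\M(Y)+\lambda r\,m(r).$$
For $r\leq(n/N)^{n/2}/2\lambda$ this bounds $(m^{1/n})'$ from below by a positive constant. If $n=1$ and $m'(r)<1$, we can take $Y=0$ and obtain a contradiction. So in this case $m'(r)\geq1$ for almost all such $r$.

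Thus $m(r)\geq const\cdot r^n$ for small $r$, uniformly in $x\in S$. Now take a maximal $\epsilon/2$-separated subset of $S$.
\end{proof}

\begin{lemma}
For all sufficiently small $\epsilon$ there are a finite Borel partition $\{A_\alpha\}$ of $S$ and a map $\pi:S\to S$, constant on each $A_\alpha$, such that for almost every $x$
\begin{equation}\label{mesh}
\Vert x-\pi(x)\Vert_\infty^2\leq4n\epsilon^2,\qquad q_{c(x)}(x-\pi(x))\leq4n\epsilon^2,
\end{equation}
and
\begin{equation}\label{partent}
-\sum_\alpha\mu(A_\alpha)\log\mu(A_\alpha)\leq\log(V\epsilon^{-n})+2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ with $\delta|\log(K/V)|\leq\frac12$. Since $Z$ is rectifiable, there are finitely many disjoint compact sets $E_l\subset S$, of total $\mu$-measure at least $1-\delta$, with the following properties. Each $E_l$ lies in the graph of a $\delta$-Lipschitz $C^1$ map over an $n$-plane $L_l$. At each $x\in E_l$ the multiplicity of $Z$ is at least $1$, the plane $L_x$ is tangent to this graph, and $c(x)\in\mathcal C(L_x)$. Let $\Pi_l$ be the orthogonal projection onto $L_l$.

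For $x,z\in E_l$ we can write $x-z=v+w$, where $v\in L_x$, $\Pi_lv=\Pi_l(x-z)$, and $|w|\leq2\delta|\Pi_l(x-z)|$. Here $\Vert v\Vert_\infty^2\leq|v|^2_{g_{L_x}}=q_{c(x)}(v)$. Recall that $g_L$ is continuous in $L$. So, if $\delta$ is small enough in terms of $N$,
\begin{equation}\label{chart}
\max\{\Vert x-z\Vert_\infty,\ q_{c(x)}(x-z)^{1/2}\}\leq2\,|\Pi_l(x-z)|_{g_{L_l}},
\end{equation}
and the $g_{L_l}$-volume of $\Pi_l(E_l)$ is at most $\frac32V\mu(E_l)$.

Tile $(L_l,g_{L_l})$ by cubes of side $\epsilon$, and partition $E_l$ by their preimages. The sets $\Pi_l(E_l)$ are compact, so for small $\epsilon$ there are at most $2V\epsilon^{-n}$ nonempty cells in total. Partition the rest of $S$ into at most $K\epsilon^{-n}$ cells by Lemma 3.2. Let $\pi$ send each cell to one of its points. Then \eqref{mesh} follows from \eqref{chart} on the sets $E_l$, and from $c_i\leq1$ elsewhere.

Let $\beta\leq\delta$ be the measure of $S\setminus\bigcup E_l$. The entropy of the partition is at most
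$$\log2+(1-\beta)\log(2V\epsilon^{-n})+\beta\log(K\epsilon^{-n})\leq\log(V\epsilon^{-n})+2\log2+\tfrac12.\qedhere$$
\end{proof}

\subsection{The heat flow on the cycle.}

\subsubsection{Construction and two standard estimates}
We first check that the form $\int\Gamma(u)$ is closable in $L^2(\mu)$. Suppose that smooth functions $u_k$ tend to $0$ in $L^2$, and that $du_k|_{L_x}\to\tau$ in $L^2$. Apply \eqref{var} to $\phi=\psi u_ke_i$ with $\psi$ smooth. In the limit we get $\int\psi\,c_i\langle dx_i,\tau\rangle=0$. Hence $c_i\langle dx_i,\tau\rangle=0$ almost everywhere, and $|\tau|^2=\sum_ic_i\langle dx_i,\tau\rangle^2=0$.

Let $\mathcal D$ be the domain of the closure. The chain rule, \eqref{john} and \eqref{var} extend to $\mathcal D$ by approximation. The closure is a Dirichlet form that vanishes on constants. So it generates a strongly continuous semigroup $P_t$ of self-adjoint, positivity preserving operators on $L^2(\mu)$ with $P_t1=1$ ([FOT], Chapter 1). For $u\in L^2$ and $t>0$, the function $P_tu$ lies in $\mathcal D$, is differentiable in $t$ as an element of $L^2$, and satisfies
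$$\int v\,\partial_tP_tu=-\int\Gamma(v,P_tu)\qquad\text{for all }v\in\mathcal D.$$
For each $t$ we denote by $(X,X_t)$ a random pair of points of $S$ with $\E\,u(X)v(X_t)=\int uP_tv$. Its law is symmetric, and both marginals equal $\mu$.

The \emph{Fisher information} of a nonnegative $u\in\mathcal D$ is
$$I(u)=\lim_{\eta\downarrow0}\int\frac{\Gamma(u)}{u+\eta}.$$
If it is finite, then $\Gamma(u)=0$ almost everywhere on $\{u=0\}$. For $0\leq u\leq1$ with mean $\bar u=\int u$ we have
\begin{equation}\label{entropy}
\int_0^\infty I(P_tu)\,dt\leq-\bar u\log\bar u.
\end{equation}
Indeed, the derivative of $\int(P_tu+\eta)\log(P_tu+\eta)$ is $-\int\Gamma(P_tu)/(P_tu+\eta)$. Integrate in $t$, let $\eta\to0$, and use $u\log u\leq0$ and Jensen's inequality.

The second estimate is a Gaussian tail bound for each coordinate $f=x_i$. For all $R\geq0$,
\begin{equation}\label{tail}
\E\big((f(X)-f(X_t))^2-R^2\big)_+\leq8t\,e^{-R^2/4t}.
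\end{equation}
We prove it by the method of Davies [D]. Let $\beta\in\R$ and $w=P_te^{\beta f}$. Since $\Gamma(f)\leq1$,
$$\frac{d}{dt}\int e^{-2\beta f}w^2=-2\int e^{-2\beta f}\big(\Gamma(w)-2\beta w\Gamma(f,w)\big)\leq2\beta^2\int e^{-2\beta f}w^2.$$
So $\E\,e^{\beta(f(X_t)-f(X))}=\int e^{-\beta f}w\leq e^{\beta^2t}$. Hence $(f(X)-f(X_t))^2$ exceeds $s$ with probability at most $2e^{-s/4t}$. Integration over $s>R^2$ gives \eqref{tail}.

\subsubsection{The rate at which a partition is erased}
Take the partition from Lemma 3.3 and put
$$p_\alpha=P_t1_{A_\alpha},\qquad \mathcal I(t)=\sum_\alpha I(p_\alpha).$$
By \eqref{entropy} and \eqref{partent},
\begin{equation}\label{budget}
\int_0^\infty\mathcal I(t)\,dt\leq\log(V\epsilon^{-n})+2.
\end{equation}
A lower bound for $\mathcal I$ comes from the following version of the van Trees (Bayesian Cram\'er--Rao) inequality; compare [GL].

\begin{lemma}
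Let $\mathcal I(t)<\infty$, and let $a:S\to\R^N$ be constant on each $A_\alpha$. Put
$$Q=\E\,q_{c(X)}(X-a(X_t)),\qquad B=\E\Vert X-a(X_t)\Vert_*.$$
Then for every $\sigma>0$
$$\mathcal I(t)\geq\frac{n-HB}{\sigma}-\frac{Q}{4\sigma^2}.$$
\end{lemma}

\begin{proof}
Let $a^\alpha$ be the value of $a$ on $A_\alpha$. Apply \eqref{var} to $\phi=x-\sum_\alpha p_\alpha a^\alpha$. Since $\sum p_\alpha=1$, convexity gives $\int\Vert\phi\Vert_*\leq B$. Also $\sum_\alpha\Gamma(x_i,p_\alpha)=0$. Using \eqref{john}, we obtain
\begin{align*}
n-HB&\leq\sum_{i,\alpha}\int c_i\,(a_i^\alpha-x_i)\,\Gamma(x_i,p_\alpha)\\
&\leq\Big(\sum_{i,\alpha}\int c_i(a^\alpha_i-x_i)^2p_\alpha\Big)^{1/2}\Big(\sum_{i,\alpha}\int_{\{p_\alpha>0\}}\frac{c_i\Gamma(x_i,p_\alpha)^2}{p_\alpha}\Big)^{1/2}=\sqrt{Q\,\mathcal I(t)}.
\end{align*}
Finally, $\sqrt{Q\mathcal I}\leq\sigma\mathcal I+Q/4\sigma$.
\end{proof}

\subsubsection{Guessing the initial position}
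Put $c_{i,t}=P_tc_i$ and
$$u_{i,t}=\frac{P_t(c_ix_i)}{c_{i,t}}-x_i,$$
with $u_{i,t}=0$ where $c_{i,t}=0$. If the law of $(X,X_t)$ is weighted by $c_i(X)$, then $u_{i,t}(X_t)$ is the conditional mean of $x_i(X)-x_i(X_t)$ given $X_t$. In particular, $|u_{i,t}|$ does not exceed the diameter of $S$. Define
$$D(t)=\sum_i\Big(\int c_ix_i^2-\int c_{i,t}(x_i+u_{i,t})^2\Big),$$
$$U(t)=\sum_i\int c_{i,t}u_{i,t}^2,\qquad \kappa(t)=\sum_iI(c_{i,t}).$$
Expanding the squares, we see that for every bounded measurable $a:S\to\R^N$
\begin{equation}\label{pyth}
\E\,q_{c(X)}(X-a(X_t))=D(t)+\sum_i\int c_{i,t}(x_i+u_{i,t}-a_i)^2.
\end{equation}
So $D(t)$ is the weighted mean square error of the best guess.

\begin{lemma}
$\int_0^\infty\kappa(t)\,dt\leq n\log(N/n)$.
\end{lemma}

\begin{proof}
By \eqref{entropy}, the integral is at most $-\sum_i\bar c_i\log\bar c_i$. Since $\sum_i\bar c_i=n$, this sum is largest when all $\bar c_i$ equal $n/N$.
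\end{proof}

The next proposition is the central estimate. We will need both the exact coefficient $2n$ and the term $2U$ on the left.

\begin{proposition}
For every $t>0$
$$D(t)+2U(t)\leq2nt+4\int_0^t\sqrt{U(s)\kappa(s)}\,ds.$$
\end{proposition}

\begin{proof}
Fix $i$, and let $D_i$ and $U_i$ be the $i$th terms of $D$ and $U$. We show that
\begin{equation}\label{one}
D_i(t)+2U_i(t)\leq2\bar c_it+4\int_0^t\sqrt{U_i(s)I(c_{i,s})}\,ds.
\end{equation}
The proposition follows by summing over $i$ and applying the Cauchy--Schwarz inequality.

First replace $c_i$ by $c_i+\eta$, $\eta>0$, in all the definitions. Abbreviate
$$f=x_i,\quad \rho=P_tc_i,\quad m=P_t(c_if),\quad h=m/\rho,\quad u=h-f.$$
All these functions are bounded and belong to $\mathcal D$, and $\rho\geq\eta$. We have $D_i=\int c_if^2-\int m^2/\rho$. Hence
$$D_i'=-\int(2h\,\partial_tm-h^2\partial_t\rho)=\int\big(2\Gamma(h,\rho h)-2h\Gamma(h,\rho)\big)=2\int\rho\,\Gamma(h).$$
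Next, $U_i=\int(m-f\rho)^2/\rho$ and $2uf+u^2=h^2-f^2$. Hence
\begin{align*}
U_i'&=\int\big(2u\,\partial_tm-(h^2-f^2)\partial_t\rho\big)\\
&=-2\int\big(\rho\Gamma(u,h)+h\Gamma(u,\rho)-h\Gamma(h,\rho)+f\Gamma(f,\rho)\big)\\
&=-2\int\rho\,\Gamma(u,h)+2\int u\,\Gamma(f,\rho).
\end{align*}
Since $\Gamma(h)-2\Gamma(u,h)=\Gamma(f)-\Gamma(u)$, we arrive at the identity
$$(D_i+2U_i)'=2\int\rho\,\big(\Gamma(f)-\Gamma(u)\big)+4\int u\,\Gamma(f,\rho).$$
As $\Gamma(f)\leq1$, the right-hand side is at most $2\bar c_i+4\sqrt{U_iI(\rho)}$. Both $D_i$ and $U_i$ tend to $0$ as $t\to0$. This proves \eqref{one} for the modified weight.

Now let $\eta\to0$. The functions $h$ and $u$ stay uniformly bounded, and they converge pointwise wherever the original $c_{i,t}$ is positive. So $D_i$ and $U_i$ converge boundedly to their original values. Also $I(c_{i,s}+\eta)\leq I(c_{i,s})$, and the latter is integrable in $s$. So \eqref{one} passes to the limit.
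\end{proof}

\subsection{Summation over scales.}
Put
$$T=\frac{n}{441\,H^2\Lambda},\qquad R(t)^2=4t\log\frac{NT}{nt}\quad(0<t\leq T).$$
With $R=R(t)$, the sum of \eqref{tail} over all coordinates gives
\begin{equation}\label{tails}
\sum_i\E\big((x_i(X)-x_i(X_t))^2-R^2\big)_+\leq8nt^2/T.
\end{equation}

\subsubsection{The choice of the guess}
We modify the best guess so that it becomes constant on cells and does not move points far. Fix $t\in(0,T]$. Let $v_i$ be $u_{i,t}$ truncated to the interval $[-R,R]$. Let $w_i$ be the function whose value on each cell $A_\alpha$ is the mean of $v_i$ over this cell with respect to $c_{i,t}\,\mu$. (On cells of zero weight put $w_i=0$.) Then $|w_i|\leq R$. We apply Lemma 3.4 to $a=\pi+w$, and denote the resulting quantities by $Q(t)$ and $B(t)$.

Write
$$\sum_i\int c_{i,t}(v_i-w_i)^2=\theta_\epsilon(t)\,U(t),$$
with $\theta_\epsilon(t)=0$ if $U(t)=0$. Among the functions constant on cells, $w_i$ is the best approximation to $v_i$ in $L^2(c_{i,t}\,\mu)$. Since $|v_i|\leq|u_{i,t}|$, we have $0\leq\theta_\epsilon\leq1$. Continuous functions are dense in this space, and the diameters of the cells tend to zero. So $\theta_\epsilon(t)\to0$ as $\epsilon\to0$ for each fixed $t$.

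To estimate $Q(t)$, we use \eqref{pyth} and the decomposition
$$x_i+u_{i,t}-a_i=(v_i-w_i)+(u_{i,t}-v_i)+(x_i-\pi_i).$$
The function $s\mapsto(|s|-R)_+^2$ is convex and is at most $(s^2-R^2)_+$. So Jensen's inequality, the bound $c_i\leq1$ and \eqref{tails} give
$$\sum_i\int c_{i,t}(u_{i,t}-v_i)^2\leq8nt^2/T.$$
By \eqref{mesh},
$$\sum_i\int c_{i,t}(x_i-\pi_i)^2\leq4n\epsilon^2(1+\zeta(t)),\qquad\text{where }\zeta(t)=\sum_i\int|c_{i,t}-c_i|.$$
The function $\zeta$ is bounded, does not depend on $\epsilon$, and tends to $0$ as $t\to0$. Using $(s_1+s_2+s_3)^2\leq\frac32s_1^2+6s_2^2+6s_3^2$ and Proposition 3.6, we conclude that
\begin{equation}\label{Q}
Q(t)\leq2nt+G(t)+\frac{48nt^2}{T}+24n\epsilon^2(1+\zeta(t)),
\end{equation}
where
$$G(t)=4\int_0^t\sqrt{U\kappa}\,ds-\Big(2-\frac32\theta_\epsilon(t)\Big)U(t).$$

To estimate $B(t)$, put $\ell(t)=\Lambda+\log(T/t)$, so that $R^2=4t(\ell(t)-1)$. Every vector $y$ satisfies $\Vert y\Vert_*^2\leq(n+1)R^2+\sum_i(y_i^2-R^2)_+$. By \eqref{tails},
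$$\E\Vert X-X_t\Vert_*^2\leq2nR^2+8nt=8nt\,\ell(t).$$
Also $\Vert X_t-a(X_t)\Vert_*\leq\sqrt{2n}\,(R+2\sqrt n\,\epsilon)$. Therefore
\begin{equation}\label{B}
B(t)\leq6\sqrt{nt\,\ell(t)}+3n\epsilon.
\end{equation}

\subsubsection{End of the proof}
Take $\sigma=t+\epsilon^2$ in Lemma 3.4. Since $n/\sigma-2nt/4\sigma^2\geq n/2\sigma$, inequality \eqref{Q} gives, for almost every $t\in(0,T]$,
\begin{equation}\label{final}
\mathcal I(t)\geq\frac{n}{2\sigma}-\frac{G(t)}{4\sigma^2}-\frac{12n}{T}-\frac{6n\epsilon^2(1+\zeta(t))}{\sigma^2}-\frac{HB(t)}{\sigma}.
\end{equation}
We integrate the five terms over $(0,T]$. Below, $o(1)$ refers to $\epsilon\to0$ with everything else fixed.

The integral of $n/2\sigma$ is at least $\frac n2\log(T/\epsilon^2)$.

For the second term we change the order of integration, using $\int_s^T\sigma^{-2}dt\leq(s+\epsilon^2)^{-1}$. Then we apply the inequality $y\sqrt\kappa-by^2/4\leq\kappa/b$ with $y=\sqrt U/\sigma$:
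$$\int_0^T\frac{G}{4\sigma^2}\,dt\leq\int_0^T\Big(\frac{\sqrt{U\kappa}}{\sigma}-\Big(2-\frac32\theta_\epsilon\Big)\frac{U}{4\sigma^2}\Big)dt\leq\int_0^T\frac{\kappa}{2-\frac32\theta_\epsilon}\,dt.$$
The last integrand is at most $2\kappa$ and tends to $\kappa/2$. By dominated convergence and Lemma 3.5, the integral is at most $\frac n2\log(N/n)+o(1)$.

The third term contributes $12n$. The fourth contributes at most $6n+o(1)$, because $\epsilon^2\sigma^{-2}dt$ is a probability measure on $(0,\infty)$ that concentrates at $0$.

For the last term we use \eqref{B}. The mean of $\log(T/t)$ with respect to the probability measure $dt/(2\sqrt{tT})$ on $(0,T]$ equals $2$. So Jensen's inequality, the bound $\Lambda\geq1$ and the choice of $T$ give
$$H\int_0^T\frac{B}{\sigma}\,dt\leq12H\sqrt{nT(\Lambda+2)}+o(1)\leq21H\sqrt{nT\Lambda}+o(1)=n+o(1).$$

Comparing the integral of \eqref{final} with \eqref{budget}, we obtain
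$$\log V-n\log\epsilon+2\geq\frac n2\log T-n\log\epsilon-\frac n2\log\frac Nn-19n-o(1).$$
The terms $n\log\epsilon$ cancel. Letting $\epsilon\to0$, we get
$$V^{\frac1n}\geq e^{-21}\sqrt{\frac{nT}{N}}=\frac{e^{-21}\,n}{21\sqrt e\,\lambda\sqrt{N\Lambda}}\geq\frac{e^{-25}\,n}{\lambda\sqrt{N\Lambda}}.$$
This proves Theorem 1.4. \qed

\begin{thebibliography}{DGPR}

\bibitem[A]{A} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. 35 (1986), 451--547.

\bibitem[BI]{BI} D. Burago, S. Ivanov, \emph{On asymptotic volume of tori}, Geom. Funct. Anal. 5 (1995), 800--808.

\bibitem[D]{D} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem[DGPR]{DGPR} G. De Philippis, L. Gennaioli, A. Pigati, F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael--Simon inequality}, arXiv:2609.34573.

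\bibitem[DP]{DP} G. De Philippis, A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.

\bibitem[F]{F} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FF]{FF} H. Federer, W. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem[FT]{FT} B. Firester, R. Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.

\bibitem[FOT]{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.

\bibitem[GL]{GL} R. Gill, B. Levit, \emph{Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound}, Bernoulli 1 (1995), 59--79.

\bibitem[G]{G} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem[I]{I} S. Ivanov, \emph{Volumes and areas of Lipschitz metrics}, St. Petersburg Math. J. 20 (2009), 381--405.

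\bibitem[J]{J} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, in: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem[MS]{MS} J. Michael, L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.

\bibitem[N]{N} A. Nabutovsky, \emph{Linear bounds for constants in Gromov's systolic inequality and related results}, Geom. Topol. 26 (2022), 3123--3142.

\bibitem[S]{S} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem[W]{W} S. Wenger, \emph{A short proof of Gromov's filling inequality}, Proc. Amer. Math. Soc. 136 (2008), 2937--2941.

\end{thebibliography}

\end{document}
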